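# Deterministic Construction of Approximately Min-Wise Independent Permutation Families of Optimal Quadratic Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this study, we construct small families of permutations of $n$ elements in which each member of each subset is ranked first with nearly its fair probability. For a fixed relative error $\varepsilon<1/2$, the smallest such family is known to have size $\Theta(n^2)$, but the upper bound has come from random sampling. We attain it with a deterministic polynomial-time algorithm. For general $\varepsilon$, the family has $n^2(1/\varepsilon)^{O(\log\log(4/\varepsilon))}$ members. The construction translates the rows of a table through a finite group. The table is filled by a barrier method that controls all set sizes at once without a logarithmic loss. Short expander-based lists inserted between its blocks remove a second logarithmic loss.

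**Index Terms.** Combinatorial rectangles, derandomization, expander graphs, min-wise independence, spectral sparsification.

## I. Introduction

Min-wise hashing represents a set by its first element under a random ordering of the universe. It underlies standard methods for similarity estimation and for sampling from data streams. These methods need every element of a set $X$ to come first with probability close to $1/|X|$. The error has to be relative, since this probability can be as small as $1/n$. In this study, we ask how small such a family of orderings can be if it must be produced deterministically.

The notion is due to Broder, Charikar, Frieze, and Mitzenmacher [1]. They proved that exact fairness requires exponentially many permutations, whereas $O(n^2/\varepsilon^2)$ random permutations achieve relative error $\varepsilon$. They also gave a quadratic lower bound and left the explicit construction of small families open. Affine maps modulo a prime have the right cardinality, but can exceed the fair probability by a logarithmic factor [1].

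One research direction uses bounded independence. Indyk [2] showed that $O(\log(1/\varepsilon))$-wise independence suffices, which gives size $n^{O(\log(1/\varepsilon))}$. Pătraşcu and Thorup [3] proved that this degree of independence is necessary. Extensions to several minima are studied in [4]–[6].

Another direction uses generators for combinatorial rectangles, following Saks, Srinivasan, Zhou, and Zuckerman [7]. Gopalan and Yehudayoff [8] obtained size $n^{O(\log\log n)}$ for polynomially small error. Chen, Huang, and Li [9] obtained size $n^{O(1)}$ for error $2^{-O(\log n/\log\log n)}$. Their seed length is optimal up to a constant factor, which becomes the exponent of $n$ in the size. To our knowledge, no earlier deterministic polynomial-time construction reaches the exponent $2$, even for fixed small $\varepsilon$.

### A. Contributions and Organization

**Families of optimal order:** Theorem 2 gives $O(n^2)$ permutations in deterministic polynomial time for every fixed $\varepsilon$. This closes the gap between constructive and probabilistic bounds in $n$.

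**Separation of $n$ from $\varepsilon$:** The only remaining loss comes from a rectangle problem whose parameters are polynomial in $1/\varepsilon$ and do not involve $n$.

**A simultaneous selection lemma:** Lemma 2 bounds many sums of positive semidefinite matrices at once. Its cost depends on a weighted count of the sums, which stays bounded in our application.

Section II collects the tools, Section III states the selection lemma, and Section IV gives the construction. Section V concludes the paper. The longer proofs are in the appendices.

*Notation:* We write $[n]=\{1,\dots,n\}$, and logarithms have base $2$. Lists may contain repetitions and are sampled uniformly by index. For $f:G\to\mathbb R$, the mean is $\bar f$, and $\|f\|^2=\sum_z f(z)^2$. The vector $\delta_z$ is the indicator of $z$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$, and $\preceq$ denote the operator norm, the Frobenius norm, and the semidefinite order. The letter $C$ denotes an absolute constant that may change between occurrences.

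## II. Preliminaries and Definitions

### A. Min-Wise Independent Families

**Definition 1.** A list $\mathcal F$ of permutations of $[n]$ is *$\varepsilon$-min-wise independent* if, for all $x\in X\subseteq[n]$,
$$\Big|\,|X|\Pr_{\pi\in\mathcal F}\big(\pi(x)=\min\pi(X)\big)-1\Big|\le\varepsilon .$$

A quadratic lower bound is proved in [1]. We include a version of the argument for completeness.

**Theorem 1** (cf. [1])**.** *If $n\ge2$ and $\varepsilon<1/2$, every such list has at least $\frac{1-2\varepsilon}{2-\varepsilon}n^2-n$ members.*

*Proof.* Some $x$ is ranked second in at least $j=\lceil|\mathcal F|/n\rceil$ members. Take $j$ of them, and obtain $X$ by deleting their first elements from $[n]$. Then $x$ is first in $X$ in these members, and also whenever it is first in $[n]$. Hence $(2-\varepsilon)/n\le(1+\varepsilon)/|X|$. The claim follows from $|X|\ge n-j$ and $|\mathcal F|>n(j-1)$. ∎

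### B. Expanding Lists

Let $q\equiv1\pmod4$ be prime, $G=\mathrm{PGL}_2(\mathbb F_q)$, and $m=|G|=q^3-q$. For a list $S$ in $G$, let $\lambda(S)$ be the norm of the operator $f\mapsto\mathbb E_{s\in S}f(s\,\cdot)$ on functions of mean zero. Averaging over right translations gives the same norm.

We use the following theorem of Lubotzky, Phillips, and Sarnak [10]. For each prime $p\equiv1\pmod 4$ with $p\ne q$ and $q>2\sqrt p$, there is an explicit list of $p+1$ elements of $G$ with this property: its averaging operator has norm at most $2\sqrt p/(p+1)$ on the orthogonal complement of the functions constant on each coset of $\mathrm{PSL}_2(\mathbb F_q)$.

**Lemma 1.** *For $1\le D\le q^4/C$, a list $S(D)$ with $D\le|S(D)|\le CD$ and $\lambda(S(D))\le4/\sqrt D$ can be computed in time polynomial in $m$.*

*Proof.* Choose such a prime $p$ in $[\sqrt D,C\sqrt D]$, and fix $\tau\notin\mathrm{PSL}_2(\mathbb F_q)$. List all products $ss'$ and $\tau ss'$, with $s,s'$ taken from the list above. Averaging over $\{1,\tau\}$ annihilates the sign character. On the rest of the mean-zero space, the norm is at most $4p/(p+1)^2\le 4/\sqrt D$. ∎

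### C. Small Sample Spaces

For a finite alphabet $\mathcal A$, a distribution on $\mathcal A^r$ with uniform, 4-wise independent coordinates and rational weights can be listed in time polynomial in $|\mathcal A|$ and $r$ [11]. One adds coordinates one at a time. After each addition, one passes to a basic nonnegative solution of the polynomially many marginal equations.

A list $\mathcal W$ in $\mathcal A^B$ is a *$\zeta$-approximation* if it gives every product set its uniform probability up to additive error $\zeta$. Two constructions are used.

1. The generator of [12], as analyzed in [8], gives
$$\log|\mathcal W|=O\big((\log\log B+\log(|\mathcal A|/\zeta))\log\log(|\mathcal A|/\zeta)\big).$$
The list is computed in time polynomial in $B$ and this size bound.
2. There are at most $2^{|\mathcal A|B}$ product sets. Hoeffding's bound and the method of conditional expectations therefore give $|\mathcal W|=O(|\mathcal A|B/\zeta^2)$ in time $2^{O(|\mathcal A|B)}\zeta^{-O(1)}$.

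## III. Simultaneous Selection of Matrices

We need one matrix inequality for each scale of $|X|$, and only $O(m)$ samples are available. Matrix Chernoff bounds would require $m\log m$ samples. The following lemma avoids this loss.

**Lemma 2.** *Let $0<\gamma\le1/8$. Let $\kappa_c>0$, indexed by a finite set, satisfy $\sum_c\kappa_c\le K$, and let $N\ge Km/\gamma^3$. For each $t\in[N]$, suppose we are given a finite probability space, a set of acceptable outcomes of probability at least $1-\gamma$, and random positive semidefinite $m\times m$ matrices $M_{c,t}$ such that*
$$\mathbb E M_{c,t}\preceq I,\qquad \mathbb E\|R^{1/2}M_{c,t}R^{1/2}\|\le\kappa_c\sqrt m\,\|R\|_F\quad\text{for all }R\succ0.\tag{1}$$
*Then one acceptable outcome can be selected for each $t$ so that*
$$\frac1N\sum_tM_{c,t}\preceq(1+9\gamma)I\quad\text{for every }c.$$
*For explicitly listed rational data, the selection takes deterministic polynomial time.*

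The proof is given in Appendix A. It adapts the barrier method of Batson, Spielman, and Srivastava [13]. That method was extended to matrices of arbitrary rank in [14], and related inverse-power potentials appear in [15]. Here the point is that an average of many translates of one rank-one matrix has a small weight $\kappa_c$, so the weights can be summed over all scales.

## IV. A Construction of Quadratic Size

**Theorem 2** (Main Theorem)**.** *Let $n\ge2$ and $0<\varepsilon<1/2$. A deterministic algorithm lists an $\varepsilon$-min-wise independent family of permutations of $[n]$ of size at most*
$$n^2(1/\varepsilon)^{O(\log\log(4/\varepsilon))},$$
*in time polynomial in this bound. A variant gives size at most $n^2\varepsilon^{-O(1)}$ in time $n^{O(1)}\exp(\varepsilon^{-O(1)})$.*

The proof is given in Appendix C. Together with Theorem 1, it has the following consequences.

**Corollary 1.** *For every fixed $\varepsilon<1/2$, a family within a constant factor of the minimum size can be constructed in deterministic polynomial time. It is sampled with $2\log n+O(1)$ random bits, and this is optimal up to the additive constant.*

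**Corollary 2.** *Size $n^{2+o(1)}$ is attained in deterministic polynomial time whenever $\log(1/\varepsilon)=o(\log n/\log\log n)$.*

### A. Parameters and Blocks

Let $\eta$ be the reciprocal of an integer and a sufficiently small constant multiple of $\varepsilon^4$. Set
$$T=\eta^{-25},\qquad Q=T^4,\qquad W=\lceil4\log Q\rceil,\qquad B=(Q+1)W .$$
Choose a prime $q\equiv1\pmod 4$ between $Q^2n^{1/3}$ and $CQ^2n^{1/3}$. Then $Qn\le m\le CQ^6n$. We identify $[n]$ with a subset of $G$ and put
$$h=\lfloor\log m\rfloor,\qquad N=Q^5m,\qquad \Lambda=S(16Q^4).$$
For $0\le\ell\le h$, put
$$D_\ell=\eta Q2^\ell,\qquad S_\ell=S(D_\ell),\qquad U_\ell=S(D_\ell^{1/6}).$$
All these lists are within the range of Lemma 1, and $\lambda(\Lambda)\le Q^{-2}$.

We use a table with rows $\omega\in[N]$. Each row is divided into consecutive blocks $b=1,2,\dots$. Block $b$ holds a list $a^b(\omega)=(a^b_1,\dots,a^b_{d_b})$ of elements of $G$. The blocks are grouped into stages as follows.

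- Stage $\ell$, for $0\le\ell\le h$, begins with $Q$ *regular blocks*, each of length $2^\ell$.
- It ends with one *net block*. This block lists $\beta S_\ell$ followed by $\beta uS_\ell$, where $\beta=\beta_\ell(\omega)\in G$ and $u=u_\ell(\omega)$ is an entry of $U_\ell$.
- Stage $h+1$ is a single *final block* that lists all of $G$.

### B. The Table

In the next lemma, $\omega\in[N]$ and $i\in[d_b]$ are uniform and independent.

**Lemma 3.** *A table with the following properties can be computed in time polynomial in $m$.*

**(P1)** *In every row and every block, $\#\{(j,j'):a^b_j=a^b_{j'}\}\le\Gamma d_b$, where $\Gamma=CQ$.*

**(P2)** *If $c$ is regular and $c<b$, then every $f:G\to\mathbb R$ satisfies*
$$\mathbb E_{\omega,i}\Big(\sum_j f\big((a^b_i)^{-1}a^c_j\big)-d_c\bar f\Big)^2\le\Big(1+\frac1Q\Big)\frac{d_c}m\|f\|^2 .$$

**(P3)** *If $b$ is regular, then every $f\ge0$ satisfies*
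$$\mathbb E_{\omega,i}\sum_{j\ne i}f\big((a^b_i)^{-1}a^b_j\big)\le d_b\bar f+2\sqrt{d_b/m}\,\|f\| .$$

**(P4)** *Let $b$ lie after stage $\ell$. The pair $\big((a^b_i)^{-1}\beta_\ell(\omega),u_\ell(\omega)\big)$ has a density $\rho$ with respect to the uniform measure on $G\times U_\ell$ such that $\|\rho-1\|_{L^4}\le D_\ell^{-3/8}$.*

The proof is given in Appendix B.

### C. The Permutations

Let $\mathcal W$ be a $\zeta$-approximation in $\Lambda^B$ with $\zeta=1/(Q|\Lambda|)$. For $w\in\mathcal W$, write $w_b$ for the coordinate indexed by $b$ modulo $B$. Given
$$(\omega,g,w)\in[N]\times G\times\mathcal W,$$
write down the items
$$w_b\,g\,a^b_i(\omega)\tag{2}$$
in lexicographic order of $(b,i)$. The final block ensures that every element of $G$ occurs. Rank the elements of $[n]$ by their first occurrences. The resulting family has size
$$Nm|\mathcal W|\le CQ^{17}n^2|\mathcal W| .\tag{3}$$

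The parts of the construction have separate roles. The translation $g$ makes each item uniform. The regular blocks and the labels $w_b$ give the first hit on $X$ an approximately exponential law, even after conditioning on a position of $x$. Second moments alone would allow a constant error at each of the $\log n$ later stages. The net blocks make these errors summable. They use the standard device of sampling along an expander edge, as in [16].

### D. Comparisons with Other Constructions

*1) Size:* The exponent of $n$ is $2$ and does not grow as $\varepsilon$ decreases, in contrast to [2]. Conditioning on the position of $x$ is common to [2], [7], and [9]. Drawing a short list of auxiliary seeds from a rectangle generator also appears in [9]. The new ingredient is a table that stays pseudorandom under this conditioning with only $O(n)$ rows for fixed $\varepsilon$.

*2) Evaluation:* The constructions in [2], [8], and [9] evaluate a hash function directly from its seed. Ours first computes a table in time polynomial in $n/\varepsilon$. We do not obtain polylogarithmic evaluation time without this preprocessing.

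*3) Error:* We have not optimized the power of $1/\varepsilon$, and it is much larger than in the probabilistic bound of [1].

## V. Conclusion

We have shown that the optimal quadratic size of an approximately min-wise independent family can be attained deterministically in polynomial time for every fixed error. The construction does not give polynomial size for polynomially small error. By (3), rectangle approximations of polynomial size, computable in polynomial time, would give size $n^2\varepsilon^{-O(1)}$ in polynomial time for every $\varepsilon$.

## Appendix A: Proof of Lemma 2

Put $r_0=Km/\gamma^2$ and $r_t=r_0+(1+8\gamma)t$. Let $V_{c,t}$ be the sum of the first $t$ selected matrices with index $c$. We maintain $V_{c,t}\prec r_tI$ for all $c$, and we keep
$$\Phi_t=m\sum_c\kappa_c\operatorname{tr}(r_tI-V_{c,t})^{-2}$$
nonincreasing. Initially $\Phi_0\le Km^2/r_0^2$.

At step $t$, set $R_c=(r_tI-V_{c,t-1})^{-1}$. Convexity of $y\mapsto y^{-2}$ gives
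$$\Phi_{t-1}\ge m\sum_c\kappa_c\big(\operatorname{tr}R_c^2+2(1+8\gamma)\operatorname{tr}R_c^3\big).\tag{4}$$
Let $A_c=R_c^{1/2}M_{c,t}R_c^{1/2}$. By (1), Markov's inequality, and Cauchy–Schwarz,
$$\Pr\big(\max_c\|A_c\|>\gamma\big)\le\frac1\gamma\sum_c\kappa_c\sqrt m\,\|R_c\|_F\le\frac{\sqrt{K\Phi_0}}\gamma\le\gamma .$$
Thus, with probability at least $1-2\gamma$, the outcome is acceptable and $\|A_c\|\le\gamma$ for all $c$. Since $\mathbb EM_{c,t}\preceq I$, some such outcome also satisfies
$$\sum_c\kappa_c\operatorname{tr}(R_c^3M_{c,t})\le\frac1{1-2\gamma}\sum_c\kappa_c\operatorname{tr}R_c^3 .\tag{5}$$

For this outcome, we drop the subscripts. The new resolvent is positive definite and satisfies
$$R^{1/2}(I-A)^{-1}R^{1/2}\preceq R+\frac{RMR}{1-\gamma}.$$
Moreover, $\operatorname{tr}(RMR)^2=\operatorname{tr}(ARAR)\le\gamma\operatorname{tr}(R^3M)$. Hence the trace of the square of the new resolvent is at most
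$$\operatorname{tr}R^2+\frac{2\operatorname{tr}(R^3M)}{(1-\gamma)^2}.$$
For $\gamma\le1/8$ we have $(1-\gamma)^{-2}(1-2\gamma)^{-1}\le1+8\gamma$. Therefore (4) and (5) give $\Phi_t\le\Phi_{t-1}$.

At the end, $V_{c,N}\prec r_NI\preceq(1+9\gamma)NI$. The algorithm enumerates the acceptable outcomes at each step and tests the two invariants in exact rational arithmetic. ∎

## Appendix B: Proof of Lemma 3

We fill the blocks from last to first. The final block satisfies (P1).

### A. Net Blocks

Consider stage $\ell$, and write $D=D_\ell$ and $L=|U_\ell|\le CD^{1/6}$. Applying the averaging operator to a point mass shows that the squared multiplicities in $S_\ell$ sum to at most $|S_\ell|^2(1/m+16/D)$. Since $D\le Qm$, property (P1) holds for every choice of $\beta$ and $u$.

Draw the pairs $(\beta_\ell(\omega),u_\ell(\omega))$ uniformly and 4-wise independently over $\omega$. Fix a later block $b$, put $d=d_b$, and fix $(\beta,u)\in G\times U_\ell$. Then
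$$\rho(\beta,u)=\frac{mL}{Nd}\sum_\omega Y_\omega,\qquad Y_\omega=\mathbf 1[u_\ell(\omega)=u]\cdot\#\{i:a_i^b(\omega)=\beta_\ell(\omega)\beta^{-1}\}.$$
By (P1) for $b$,
$$\mathbb EY_\omega=\frac d{mL},\qquad \mathbb EY_\omega^2\le\frac{\Gamma d}{mL},\qquad \mathbb EY_\omega^4\le\frac{\Gamma^2d^2}{mL}.$$
Expanding the fourth central moment of the sum gives
$$\mathbb E|\rho(\beta,u)-1|^4\le\frac{16\Gamma^2}{d^2}\Big(\frac{mL}N\Big)^3+\frac{3\Gamma^2}{d^2}\Big(\frac{mL}N\Big)^2\le\frac{19\Gamma^2L^3m^2}{d^2N^2}.$$

Over the later blocks, $\sum_bd_b^{-2}\le CQ4^{-\ell}\le CQ^3D^{-2}$. The expected sum of $\|\rho-1\|_{L^4}^4$ over these blocks is therefore at most $CQ^{-5}D^{-3/2}\le D^{-3/2}$. A search through the sample space of Section II-C finds a choice satisfying (P4).

### B. Regular Blocks

Let $c$ be regular and $d=d_c\le m$. We apply Lemma 2 with $\gamma=1/(9Q)$, using one step for each row. The outcome is a uniform, 4-wise independent list $(a_1,\dots,a_d)$ in $G$. Its expected number of equal ordered pairs is at most $2d$. We call it acceptable if this number is at most $2d/\gamma$, which gives (P1).

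*Constraints for (P2).* Let $(y_1,\dots,y_e)$ be the list of a later block $b$ in the current row. Set
$$v_i=\sum_{j=1}^d\Big(\delta_{y_i^{-1}a_j}-\frac{\mathbf 1}m\Big),\qquad M=\frac m{de}\sum_{i=1}^ev_iv_i^{\mathsf T}.$$
Pairwise independence gives $\mathbb Ev_iv_i^{\mathsf T}\preceq(d/m)I$, so $\mathbb EM\preceq I$.

Let $\Pi$ be the projection onto functions of mean zero, and put $\tilde R=\Pi R\Pi$. Then
$$v_i^{\mathsf T}Rv_{i'}=\sum_{j,j'}\tilde R(y_i^{-1}a_j,\,y_{i'}^{-1}a_{j'}).$$
By Cauchy–Schwarz, the part with $j=j'$ has second moment at most
$$\frac{d^2}m\sum_z\tilde R(z,\,y_{i'}^{-1}y_iz)^2 .$$
By (P1) and Cauchy–Schwarz, each element of $G$ equals $y_{i'}^{-1}y_i$ for at most $\Gamma e$ pairs $(i,i')$. These second moments therefore sum to at most $d^2\Gamma e\|R\|_F^2/m$.

The rows and columns of $\tilde R$ sum to zero. By 4-wise independence, two terms with $j\ne j'$ are thus orthogonal unless they have the same unordered pair of indices. For each $(i,i')$, this part has second moment at most $2d^2\|R\|_F^2/m^2$. Consequently,
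$$\mathbb E\|R^{1/2}MR^{1/2}\|^2\le\Big(\frac m{de}\Big)^2\sum_{i,i'}\mathbb E(v_i^{\mathsf T}Rv_{i'})^2\le\Big(\frac{2\Gamma}e+\frac4m\Big)m\|R\|_F^2 .$$
So (1) holds with $\kappa_b=(2\Gamma/d_b+4/m)^{1/2}$, which we round up to a rational number within a factor of $2$.

*Constraint for (P3).* Set
$$v=\frac1d\sum_{i\ne j}\Big(\delta_{a_i^{-1}a_j}-\frac{\mathbf 1}m\Big),\qquad M=\frac m{2d}vv^{\mathsf T}.$$
The elements $a_i^{-1}a_j$ are uniform. Two of them are independent unless they have the same unordered pair of indices. Hence $\mathbb Evv^{\mathsf T}\preceq(2/m)I$ and $\mathbb EM\preceq I$. Also,
$$\mathbb E\|R^{1/2}MR^{1/2}\|\le\operatorname{tr}R\le\sqrt m\,\|R\|_F,$$
so this constraint has weight $1$.

Block lengths grow geometrically from stage to stage, and each stage has at most $Q+1$ blocks. The total weight is therefore at most
$$1+CQ\sqrt\Gamma+CQ(h+2)/\sqrt m\le CQ^{3/2}.$$
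Thus $N=Q^5m$ meets the requirement of Lemma 2, and every averaged matrix is at most $(1+1/Q)I$. Evaluating the quadratic forms at $f$ gives (P2). For the last constraint it gives $\mathbb E_\omega\langle v,f\rangle^2\le4(d/m)\|f\|^2$, and (P3) follows by Cauchy–Schwarz. ∎

## Appendix C: Proof of Theorem 2

Fix $x\in X\subseteq[n]$ and put $k=|X|$. Define
$$\mu_b=\frac{kd_b}m,\qquad t_b=\sum_{c<b,\ c\text{ regular}}\mu_c,\qquad z_\ell=\frac{Qk2^\ell}m .$$
Thus $z_\ell$ is the total weight of the regular blocks in stage $\ell$.

For given $\omega$, $w$, and a position $(b,i)$, exactly one $g$ makes the item (2) equal to $x$. Let $\Pr_b$ denote the experiment in which $\omega,i,w$ are uniform and independent and $g$ takes this value. In this experiment, the item in position $(c,j)$ is
$$w_cw_b^{-1}x\,(a_i^b)^{-1}a_j^c .\tag{6}$$
Let $p_b$ be the probability under $\Pr_b$ that no item before position $(b,i)$ lies in $X$. Splitting according to the position of the first item in $X$ gives
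$$k\Pr\big(\pi(x)=\min\pi(X)\big)=\sum_b\mu_bp_b .\tag{7}$$

For $c<b$, let $H_c$ count the items of block $c$ that lie in $X$. Let $H_b$ count those of block $b$, excluding position $i$. Then
$$\Pr\nolimits_b(H_c=0\ \forall c<b)-\Pr\nolimits_b(H_b>0)\le p_b\le\Pr\nolimits_b(H_c=0\ \forall c<b).\tag{8}$$

### A. Hits by Regular Blocks

**Lemma 4.** *If $b$ lies in a stage $\ell\le h$ with $z_\ell\le T$, then*
$$\big|\Pr\nolimits_b(H_c=0\text{ for all regular }c<b)-e^{-t_b}\big|\le CT^2/Q .$$
*If $b$ is also regular, then $\Pr_b(H_b>0)\le3\sqrt{T/Q}$.*

*Proof.* Every regular $c\le b$ has $\mu_c\le T/Q\le1$, and $t_b\le2T$. The second assertion follows from (P3) with $f(z)=\mathbf 1_X(xz)$.

For each fixed $w$ and regular $c<b$, apply (P2) to $f(z)=\mathbf 1_X(w_cw_b^{-1}xz)$. By (6),
$$\mathbb E_{\omega,i}(H_c-\mu_c)^2\le(1+1/Q)\mu_c .\tag{9}$$
In particular, $\Pr_b(H_c>0)\le3\sqrt{\mu_c}$.

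Blocks with $c\le b-B$ lie in stages at most $\ell-W$. Over the regular ones, $\sum\sqrt{\mu_c}\le4Q2^{-W/2}\le4/Q$. Omitting them from the event and from $t_b$ costs at most $16/Q$.

The remaining regular blocks satisfy $b-B<c<b$. Their labels and $w_b$ are distinct coordinates of $w$. For fixed $(\omega,i)$, the event that all these blocks miss $X$ is a disjoint union of $|\Lambda|$ product sets, one for each value of $w_b$. We may therefore take $w$ uniform on $\Lambda^B$, at a cost of at most $|\Lambda|\zeta=1/Q$.

Condition on $\mathcal G=(\omega,i,w_b)$. The remaining counts $H_c$ are now independent. Put
$$\alpha_c=\mathbb E[H_c\mid\mathcal G],\qquad \theta_c=\Pr(H_c>0\mid\mathcal G).$$
For fixed $w_b$, the function
$$F(z)=\mathbb E_{s\in\Lambda}\mathbf 1_X(sw_b^{-1}xz)-k/m$$
has mean zero and satisfies $\|F\|^2\le k/Q^4$. Applying (P2) to $F$ yields
$$\mathbb E|\alpha_c-\mu_c|\le2/Q^2 .$$
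Together with (9), this gives
$$\mathbb EH_c(H_c-1)=\mathbb E(H_c-\mu_c)^2+(2\mu_c-1)\mathbb EH_c-\mu_c^2\le\mu_c^2+\frac{\mu_c}Q+\frac2{Q^2}.$$
Since $0\le\alpha_c-\theta_c\le\mathbb E[H_c(H_c-1)\mid\mathcal G]$, we obtain
$$\mathbb E\big|(1-\theta_c)-e^{-\mu_c}\big|\le2\mu_c^2+\frac{\mu_c}Q+\frac4{Q^2}.$$

The probability that all remaining blocks miss $X$ is $\mathbb E\prod_c(1-\theta_c)$. All factors lie in $[0,1]$, so this differs from $\prod_ce^{-\mu_c}$ by at most
$$\frac{4T^2}Q+\frac{2T}Q+\frac{4B}{Q^2}\le\frac{CT^2}Q .\qquad∎$$

### B. Hits by Net Blocks

**Lemma 5.** *Let $c$ be the net block of stage $\ell$, let $b>c$, and put $\nu=\eta z_\ell=kD_\ell/m$. Then*
$$\Pr\nolimits_b(H_c>0)\le C\nu^{3/4}\quad(\nu\le1),\qquad \Pr\nolimits_b(H_c=0)\le C\nu^{-13/12}\quad(\nu\ge1).$$

*Proof.* Fix $w$ and put $X'=(w_cw_b^{-1}x)^{-1}X$. By (6), block $c$ hits $X$ exactly when $\beta S_\ell\cup\beta uS_\ell$ meets $X'$, where $(\beta,u)$ is the pair in (P4).

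First let $(\beta,u)$ be uniform. The probability of a hit is at most $2|S_\ell|k/m\le C\nu$. Let $Z=\{\beta:\beta S_\ell\cap X'=\emptyset\}$ and $p=|Z|/m$. The right average of $\mathbf 1_{X'}-k/m$ over $S_\ell$ equals $-k/m$ on $Z$. Hence
$$p\le\lambda(S_\ell)^2m/k\le16/\nu .$$
A miss requires both $\beta$ and $\beta u$ to lie in $Z$. By the expander mixing inequality, its probability is at most $p^2+\lambda(U_\ell)p$. Since $\lambda(U_\ell)\le4D_\ell^{-1/12}$ and $D_\ell\ge\nu$, this is at most $C\nu^{-13/12}$ for $\nu\ge1$.

By (P4) and Hölder's inequality, an event of uniform probability $p_0$ has probability at most $p_0+D_\ell^{-3/8}p_0^{3/4}$ under $\Pr_b$. The first bound follows from $D_\ell\ge1$. The second follows from $D_\ell\ge\nu$ and $\frac38+\frac{13}{16}>\frac{13}{12}$. ∎

### C. Summation

We have $z_0\le1$ and $z_h>Q/2>T$. Let $\ell^*<h$ be the last stage with $z_{\ell^*}\le T$. Then $z_{\ell^*}>T/2$.

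*Upper bound.* We split the sum (7) into three parts and use (8).

1. The regular blocks through stage $\ell^*$ have total weight at most $2T$, and each has weight at most $T/Q$. By Lemma 4, they contribute at most
$$e^{T/Q}\int_0^\infty e^{-t}\,dt+\frac{CT^3}Q\le1+C\eta .$$

2. The net block of a stage $\ell\le\ell^*$ has $\mu_b\le C\eta z_\ell$ and $t_b\ge z_\ell$. By Lemma 4, these blocks contribute at most
$$C\eta\sum_{\ell\le\ell^*}z_\ell\big(e^{-z_\ell}+T^2/Q\big)\le C\eta .$$

3. For $\ell^*\le\ell\le h$, the blocks of stage $\ell+1$ have total weight at most $Cz_\ell$. They follow the net block of stage $\ell$, for which $\eta z_\ell\ge1$. By Lemma 5, they contribute at most
$$C\sum_{\ell\ge\ell^*}z_\ell(\eta z_\ell)^{-13/12}\le C\eta^{-13/12}T^{-1/12}=C\eta .$$

*Lower bound.* We keep only the regular blocks with $t_b\le\eta^{-1/4}$. They lie in stages at most $\ell^*$, and their total weight is at most $\eta^{-1/4}+1$. Their intervals $[t_b,t_b+\mu_b]$ cover $[0,\eta^{-1/4}]$.

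Every net block before such a block has $z_\ell\le t_b$, and hence $\nu\le\eta^{3/4}$. The values of $\nu$ double from stage to stage. By Lemma 5, the probability that any of these net blocks hits $X$ is therefore at most $C\eta^{9/16}$. Lemma 4 and (8) give
$$p_b\ge e^{-t_b}-C\eta^{9/16}.$$
Thus the sum (7) is at least
$$1-\exp(-\eta^{-1/4})-C\eta^{5/16}.$$

The two bounds show that (7) differs from $1$ by at most $C\eta^{1/4}$. This is at most $\varepsilon$ by the choice of $\eta$, uniformly in $X$ and $x$.

Finally, $Q$, $|\Lambda|$, $B$, and $1/\zeta$ are all at most $\varepsilon^{-O(1)}$. Substituting the two constructions of $\mathcal W$ from Section II-C into (3) gives the two size bounds. Lemma 3 and the same constructions give the running times. ∎
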